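\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Preper}{\operatorname{Preper}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_{a}}

\begin{document}

\title{The Uniform Boundedness Problem for Morphisms on $\PP^{N}$ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and the Statement of the Results}

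\noindent Let $\varphi$ be a morphism from $\PP^{N}$ to itself, of degree $d > 1$, over a field $K$. A point is preperiodic if its forward orbit is finite, and we write $\Preper(\varphi, K)$ for the set of preperiodic points in $\PP^{N}(K)$. When $K$ is a number field this set is finite, and Morton and Silverman \cite{MS} conjectured that its size is bounded in terms of $N$, $d$, and $[K:\mathbb{Q}]$. We are concerned with the geometric form of this problem. Throughout, $k$ is an algebraically closed field and $K$ is the function field of a curve over $k$.

\medskip Over such a field the set need not be finite, because a map defined over $k$ has all of its preperiodic points in $\PP^{N}(k)$. In dimension one, this is the only obstruction. The following is due to Benedetto \cite{Ben05} for polynomials and to Baker \cite{Bak} in general:

\begin{thm}\label{baker}If $N = 1$ and $\varphi$ is not conjugate over $\overline{K}$ to a map defined over $k$, then only finitely many points of $\PP^{1}(K)$ have an orbit of bounded height. In particular, $\Preper(\varphi, K)$ is finite.\end{thm}

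\medskip In higher dimension, $\varphi$ may instead have a periodic subvariety that comes from $k$. Theorem~\ref{baker} has been extended to this setting by Chatzidakis and Hrushovski \cite{CH} and, in characteristic zero, by Gauthier and Vigny \cite{GV}. It is already clear from \cite{CH} that in characteristic $p$ one has to allow purely inseparable changes of coordinates. We will use a definition that allows these and a good deal more:

\begin{defn}\label{weak}An irreducible subvariety $Y \subseteq \PP^{N}_{\overline{K}}$ of positive dimension is \textbf{weakly isotrivial} if there are integers $i \geq 0$ and $j \geq 1$, a variety $Y_{0}$ over $k$, a dominant rational self-map $g$ of $Y_{0}$ over $k$, and a dominant rational map $\iota: (Y_{0})_{\overline{K}} \dashrightarrow \varphi^{i}(Y)$, such that $\iota\circ g = \varphi^{j}\circ\iota$.\end{defn}

\medskip There are then three natural ways to ask for uniformity.

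\begin{prob}\label{problem}Fix $K$, $N$, and $d$. For each of the following statements, is there a constant $C$ that makes it true for every morphism $\varphi$ of degree $d$ on $\PP^{N}_{K}$?

\begin{enumerate}
  \item[(A)] If $\Preper(\varphi, K)$ is finite, then it has at most $C$ elements.
  \item[(B)] At most $C$ points of $\Preper(\varphi, K)$ lie outside the weakly isotrivial subvarieties.
  \item[(C)] If $\PP^{N}$ is not itself weakly isotrivial, then $\Preper(\varphi, K)$ lies on a hypersurface of degree at most $C$.
\end{enumerate}\end{prob}

\medskip The prior results we know of all point to a positive answer. Doyle and Poonen \cite{DP} prove uniform boundedness for the maps $z^{d} + c$ with $c \notin k$, in every characteristic not dividing $d$, by showing that the gonality of the dynatomic curves grows. In characteristic zero, Looper \cite{Loo} proves it for non-isotrivial polynomials under a generalization of the $abc$ conjecture, and the corresponding statement for torsion on abelian varieties is a theorem of Looper and Yap \cite{LY}, made explicit by Gao and Gu \cite{GG}. Ji and Xie \cite{JX} formulate a geometric uniform boundedness conjecture on $\PP^{N}$ over complex function fields, allowing an exceptional subvariety, and prove it along certain families.

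\medskip We will show that in positive characteristic the answer to all three questions is negative, over every $K$ and in every dimension $N \geq 2$. From now on $k$ has characteristic $p > 0$, and we fix an element $t \in K$ that has a simple pole at some place.

\begin{thm}\label{main}For every $N \geq 2$ and every $n \geq N$ there is a morphism $\varphi$ of degree $p$ on $\PP^{N}$, given on $\A^{N}$ by polynomials with coefficients in $\F_{p}[t]$, such that,

\begin{enumerate}
  \item $\varphi$ has good reduction away from the poles of $t$.
  \item There is a set $P \subseteq \A^{N}(K)$ of $p^{n}$ periodic points, one of which has exact period $n$.
  \item For every finite extension $L$ of $K$, only finitely many points of $\A^{N}(L)$ have an orbit of bounded height. No weakly isotrivial subvariety meets $\A^{N}$.
  \item $\Preper(\varphi, K)$ is finite.
  \item $P$ lies on no hypersurface of degree less than $p^{\lfloor n/N\rfloor}$.
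\end{enumerate}\end{thm}

\begin{rem}The last statement is as strong as it could be, up to a factor depending on $p$ and $N$. Indeed, by counting monomials, any $p^{n}$ points of $\A^{N}$ lie on a hypersurface of degree at most $Np^{n/N}$.\end{rem}

\medskip The maps of Theorem~\ref{main} are inseparable, but this is easily remedied:

\begin{cor}\label{false}Let $N \geq 2$ and let $d > 1$ be a power of $p$. Then none of (A), (B), and (C) holds for any constant $C$. This remains so if we restrict to separable morphisms with good reduction away from the poles of $t$.\end{cor}

\medskip When $K = k(t)$, our maps have just one place of bad reduction. So there is not even a bound in terms of the number of bad places, like the one Benedetto \cite{Ben07} proves for polynomials in one variable over global fields. The construction also produces long tails, in addition to long cycles:

\begin{cor}\label{tails}Let $N \geq 2$ and let $n \geq N$ be a power of $p$. There is a separable morphism of degree $p$ on $\PP^{N}_{K}$ with finitely many $K$-rational preperiodic points, one of which first reaches a fixed point after exactly $n$ steps.\end{cor}

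\medskip Let us be clear about the limits of these results. The points of $P$ are defined over $\F_{p^{n}}(t)$, so we need the constant field to be infinite. Nothing here contradicts uniform boundedness over a fixed global field, or in characteristic zero. Furthermore, the hyperplane at infinity is weakly isotrivial for our maps, although it carries only one $K$-rational preperiodic point. We therefore do not decide whether a bound exists for maps with no weakly isotrivial subvariety at all.

\medskip Our maps are additive. In section~\ref{additive} we describe the points of bounded orbit of such maps. In section~\ref{plane} we explain the construction in the plane, where it comes down to one telescoping sum. In section~\ref{general} we carry it out for all $N$ and prove the first four parts of Theorem~\ref{main}, and in section~\ref{position} we prove the last part and deduce the corollaries.

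\section{A Description of the Bounded Orbits of Additive Maps}\label{additive}

\noindent Let $L$ be the function field of a curve over $k$. For a place $v$ of $L$, put $|a|_{v} = \exp(-\ord_{v}a)$. For $z \in L^{N}$, let $\|z\|_{v}$ be the largest absolute value of a coordinate, so that the height of $z$ is $h(z) = \sum_{v}\log\max(1, \|z\|_{v})$. We write $z^{(q)}$ for the vector of $q$th powers of the coordinates of $z$.

\begin{defn}A \textbf{regular additive map} of degree $d = p^{r}$, where $r \geq 1$, is a self-map of $\A^{N}_{L}$ of the form
\[
\varphi(z) = M_{0}z + M_{1}z^{(p)} + \ldots + M_{r}z^{(d)},
\]
where the $M_{i}$'s are square matrices over $L$ and $M_{r}$ is invertible. We write $Z(\varphi, L)$ for the set of points of $\A^{N}(L)$ whose orbit has bounded height.\end{defn}

\medskip Such a map extends to a morphism of degree $d$ on $\PP^{N}$, which acts on the hyperplane at infinity by $z \mapsto M_{r}z^{(d)}$. It has good reduction at every place where all the $M_{i}$'s are integral and $\det M_{r}$ is a unit. The set $Z(\varphi, L)$ contains every preperiodic point of $\A^{N}(L)$. As is usual in this subject (compare \cite{CH} and \cite{GV}), we study it by viewing it as the set of points of an algebraic set over $k$.

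\begin{lem}\label{group}Let $\varphi$ be a regular additive map over $L$. There is a finite-dimensional $k$-subspace $H \subseteq L^{N}$ such that
\[
Z(\varphi, L) = \{z \in L^{N}: \varphi^{i}(z) \in H \text{ for all } i \geq 0\}.
\]
This set is a Zariski closed subgroup of $H$, and $\varphi$ acts on it as an endomorphism of algebraic groups over $k$.\end{lem}

\begin{proof}Let $c_{v}$ be the maximum of $1$ and the absolute values of the entries of $M_{0}, \ldots, M_{r-1}$ and $M_{r}^{-1}$. Then $c_{v} = 1$ for almost all $v$, so
\[
H = \{z \in L^{N}: \|z\|_{v} \leq c_{v}^{2} \text{ for all } v\}
\]
is a product of $N$ Riemann--Roch spaces. It is finite-dimensional, and the height is bounded on it.

\medskip Suppose $\|z\|_{v} > c_{v}^{2}$ for some $v$. The term $M_{r}z^{(d)}$ has norm at least $\|z\|_{v}^{d}/c_{v}$, while the other terms have norm at most $c_{v}\|z\|_{v}^{d-1}$, which is strictly smaller. Hence $\|\varphi(z)\|_{v} \geq \|z\|_{v}^{d}/c_{v} \geq \|z\|_{v}^{3/2}$. Since $\|z\|_{v} > 1$, repeating this shows that the orbit of $z$ has unbounded height. This proves the first claim.

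\medskip Now choose a basis $\omega_{1}, \ldots, \omega_{s}$ of $H$. Each $\varphi^{i}(\lambda_{1}\omega_{1} + \ldots + \lambda_{s}\omega_{s})$ is a polynomial in $\lambda_{1}, \ldots, \lambda_{s} \in k$ with coefficients in $L^{N}$. So the condition that it lies in $H$ is closed, and $\varphi$ is given on $Z(\varphi, L)$ by polynomials over $k$. The statements about the group structure hold because $\varphi$ is additive.\end{proof}

\medskip We give closed subgroups $G \subseteq Z(\varphi, L)$ their reduced structure. Each coordinate of $\A^{N}$ restricts to an $L$-valued function on $G(k)$, which comes from an element of $L\otimes_{k}k[G]$. Expanding in a $k$-basis of $L$, we see that elements of this ring are determined by their values on $G(k)$.

\begin{lem}\label{eigen}Let $G$ be a connected affine algebraic group over $k$, let $g$ be an endomorphism of $G$, and let $t \in L\setminus k$. If $y \in L\otimes_{k}k[G]$ vanishes at the identity and satisfies $y\circ g = y^{p} + ty$, then $y = 0$.\end{lem}

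\begin{proof}Let $\mathfrak{m} \subseteq k[G]$ be the ideal of the identity. Since $k[G]$ is a noetherian domain, $\bigcap_{i}\mathfrak{m}^{i} = 0$. So if $y \neq 0$, there is a largest $i \geq 1$ with $y \in L\otimes\mathfrak{m}^{i}$. Then $y^{p} \in L\otimes\mathfrak{m}^{i+1}$, and the class of $y$ in $L\otimes(\mathfrak{m}^{i}/\mathfrak{m}^{i+1})$ is an eigenvector of $g^{*}$ with eigenvalue $t$. But $g^{*}$ acts on $\mathfrak{m}^{i}/\mathfrak{m}^{i+1}$ by a matrix over $k$, whose eigenvalues all lie in $k$.\end{proof}

\medskip Finally, we check that $Z(\varphi, L)$ detects the subvarieties of Definition~\ref{weak}.

\begin{prop}\label{detect}Let $\varphi$ be a regular additive map over $K$, and suppose that a weakly isotrivial subvariety meets $\A^{N}$. Then there are an algebraically closed extension $k'$ of $k$ and a finite extension $L$ of the constant field extension $k'K$ such that $Z(\varphi, L)$ is infinite.\end{prop}

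\begin{proof}We use the notation of Definition~\ref{weak}. Since $\varphi$ is finite and preserves $\A^{N}$, the variety $\varphi^{i}(Y)$ has positive dimension and meets $\A^{N}$; so we may assume $i = 0$. Take $k'$ to be uncountable, and take $L$ large enough that $\iota$ is defined over it. After shrinking $Y_{0}$ we may assume it is affine, and write $\iota = (F_{1}/F_{0}, \ldots, F_{N}/F_{0})$ with $F_{a} \in L\otimes_{k'}k'[Y_{0}]$.

\medskip The $k'$-points at which $g$ is defined and $F_{0}$ does not vanish form a dense open set $\Omega$. The values of the $F_{a}$'s on $\Omega$ lie in a finite-dimensional $k'$-subspace of $L$, so $\iota(\Omega)$ has bounded height. Let $\Sigma$ be the set of points whose whole $g$-orbit stays in $\Omega$. As $g$ is dominant, $\Sigma$ is a countable intersection of dense open sets, and so it is Zariski dense. It remains dense after base change to $L$, and therefore $\iota(\Sigma)$ is dense in $Y$. Thus $\iota(\Sigma)$ is an infinite set of bounded height preserved by $\varphi^{j}$. Since $h(\varphi(z)) \leq dh(z) + O(1)$, it is contained in $Z(\varphi, L)$.\end{proof}

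\section{Examples in the Plane}\label{plane}

\noindent For $\alpha, \beta \in K$, consider the regular additive map
\begin{equation}\label{planemap}
\varphi_{\alpha, \beta}(x, y) = \left(x^{p},\ y^{p} + t(y + \beta x - \alpha x^{p})\right).
\end{equation}
On the line $x = 0$ it is the Carlitz polynomial $y^{p} + ty$. On the first coordinate it is the Frobenius map, for which every $x \in \overline{\F}_{p}$ is periodic. The question is how many of these periodic points lift to $K$-rational periodic points of $\varphi_{\alpha, \beta}$. We will answer it using a third additive polynomial,
\[
\rho(u) = \frac{u - u^{p}}{t}.
\]

\begin{prop}\label{planeprop}Let $n \geq 2$, put $u_{i} = \rho^{i-1}(\alpha)$, and suppose $\beta = u_{n}$. Let $U(x) = \sum_{i=1}^{n-1}u_{i}x^{p^{i}}$. Then for every $x \in \F_{p^{n}}$ we have $\varphi_{\alpha, \beta}(x, U(x)) = (x^{p}, U(x^{p}))$.\end{prop}

\begin{proof}Since $u_{i} - u_{i}^{p} = tu_{i+1}$, we have
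\[
U(x^{p}) - U(x)^{p} = t\sum_{i=1}^{n-1}u_{i+1}x^{p^{i+1}} = t\left(U(x) + u_{n}x^{p^{n}} - u_{1}x^{p}\right),
\]
and $x^{p^{n}} = x$.\end{proof}

\medskip For example, let $p = 2$, $n = 3$, and $\alpha = t^{2}$. Then $u_{2} = t + t^{3}$ and $u_{3} = 1 + t + t^{2} + t^{5}$. The map
\[
(x, y) \mapsto \left(x^{2},\ y^{2} + ty + (t + t^{2} + t^{3} + t^{6})x + t^{3}x^{2}\right)
\]
permutes the eight points $(x, t^{2}x^{2} + (t + t^{3})x^{4})$ with $x \in \F_{8}$, forming two fixed points and two cycles of length three.

\medskip The important feature of Proposition~\ref{planeprop} is that the condition $\beta = \rho^{n-1}(\alpha)$ defines a rational curve in the $(\alpha, \beta)$-plane, however large $n$ is. This is the opposite of what happens for the families in \cite{DP} and \cite{JX}, where asking for a point of high period leads to curves of high gonality.

\begin{rem}The following explanation is not needed for the proofs. Additive maps can be viewed as $\F_{p}[T]$-module structures on $\Ga^{N}$, as in Anderson's theory \cite{And}, and then $\varphi_{\alpha, \beta}$ is an extension of a constant module by the Carlitz module. The idea that extensions of this kind are themselves parametrized by a module of the same type appears in the work of Papanikolas and Ramachandran \cite{PR}; here that role is played by $\rho$. If $\alpha = \rho(u)$ and $\beta = \rho^{n}(u)$, the change of coordinates $y \mapsto y + ux$ turns $\varphi_{\alpha, \beta}$ into $\varphi_{0, \gamma}$ with $\gamma = \rho^{n}(u) - u$. So we are choosing an extension class that is divisible by $T^{n} - 1$ and that need not be torsion. For abelian varieties, Poincar\'e's reducibility theorem leaves no room for such classes.\end{rem}

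\medskip Two things could still give $\varphi_{\alpha, \beta}$ infinitely many rational preperiodic points. There could be an invariant curve over the $x$-line that comes from $k$, and we will rule this out by using the growth of degrees under $\rho$. Or the points could lie on the line at infinity, where the map is $w \mapsto w^{p} - t\alpha$ in the coordinate $w = y/x$. We will rule this out by making the degree of $t\alpha$ prime to $p$.

\section{The Construction in Every Dimension}\label{general}

\noindent Fix $N \geq 2$ and $n \geq N$. We write $\deg$ for the order of pole at the chosen simple pole of $t$, so that $\deg$ is defined on all of $K$ and restricts to the usual degree on $k(t)$. We write points of $\A^{N}$ as $(x, y)$, with $y = (y_{1}, \ldots, y_{N-1})$.

\medskip Let $A$ be the square matrix of size $N - 1$ with $1$ on the diagonal, $t$ immediately below the diagonal, and $0$ elsewhere. Put $e_{j} = pn + j - 1$, and define vectors $u_{i} = (u_{i, 1}, \ldots, u_{i, N-1})$ by
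\begin{equation}\label{recursion}
u_{1} = (t^{e_{1}}, \ldots, t^{e_{N-1}}), \qquad u_{i+1} = \frac{u_{i} - Au_{i}^{(p)}}{t}.
\end{equation}
Our map is
\begin{equation}\label{themap}
\varphi(x, y) = \left(x^{p},\ Ay^{(p)} + t(y + xu_{n} - x^{p}u_{1})\right).
\end{equation}
The matrix of its terms of degree $p$ is lower triangular with $1$ on the diagonal, so $\varphi$ is a regular additive map.

\begin{lem}\label{degrees}Let $c = 1/(p-1)$. For $1 \leq i \leq n$ and $1 \leq j \leq N-1$, we have $u_{i, j} \in \F_{p}[t]$ and
\[
\deg u_{i, j} = c + (e_{j} - c)p^{i-1}.
\]\end{lem}

\begin{proof}By induction on $i$, all entries of $u_{i}$ are polynomials divisible by $t^{pn-i+1}$. The formula for the degree holds for $i = 1$. If it holds for $i$, then the degrees of the $u_{i, j}$'s are positive integers, strictly increasing in $j$. Now
\[
tu_{i+1, j} = u_{i, j} - u_{i, j}^{p} - tu_{i, j-1}^{p},
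\]
where the last term is absent for $j = 1$, and the middle term has strictly larger degree than the other two. So $\deg u_{i+1, j} = p\deg u_{i, j} - 1$. Since $pc - 1 = c$, this is the formula for $i + 1$.\end{proof}

\medskip We can now prove the first four parts of Theorem~\ref{main}, which we restate in a more precise form:

\begin{thm}\label{main2}Let $\varphi$ be the map \eqref{themap}, let $U(x) = \sum_{i=1}^{n-1}x^{p^{i}}u_{i}$, and let $P$ be the set of points $(x, U(x))$ with $x \in \F_{p^{n}}$. Then:

\begin{enumerate}
  \item $\varphi$ has coefficients in $\F_{p}[t]$, and has good reduction away from the poles of $t$.
  \item $\varphi(x, U(x)) = (x^{p}, U(x^{p}))$ for all $x \in \F_{p^{n}}$. So $P$ consists of $p^{n}$ periodic points, and $(x, U(x))$ has exact period $[\F_{p}(x):\F_{p}]$.
  \item $Z(\varphi, L)$ is finite for every finite extension $L$ of $K$, and no weakly isotrivial subvariety meets $\A^{N}$.
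  \item The hyperplane at infinity contains exactly one point of $\Preper(\varphi, K)$. Hence $\Preper(\varphi, K)$ is finite.
\end{enumerate}\end{thm}

\begin{proof}The first part follows from Lemma~\ref{degrees}, since the leading matrix of $\varphi$ has determinant $1$. For the second part, \eqref{recursion} gives
\[
U(x^{p}) - AU(x)^{(p)} = \sum_{i=1}^{n-1}x^{p^{i+1}}\left(u_{i} - Au_{i}^{(p)}\right) = t\left(U(x) + x^{p^{n}}u_{n} - x^{p}u_{1}\right),
\]
which is the required identity when $x^{p^{n}} = x$.

\medskip For the third part, let $Z = Z(\varphi, L)$, which is an affine algebraic group over $k$ by Lemma~\ref{group}. The height of $x^{p^{i}}$ is $p^{i}h(x)$, so the first coordinate of every point of $Z$ lies in $k$. Thus $x$ defines a homomorphism of algebraic groups $Z \to \Ga$.

\begin{lem}\label{kernel}The kernel of $x: Z \to \Ga$ is finite.\end{lem}

\begin{proof}Let $G$ be the identity component of the reduced kernel; it is preserved by $\varphi$. If $G$ is nontrivial, there is a least $j$ such that $y_{j}$ does not vanish identically on it. Since $x, y_{1}, \ldots, y_{j-1}$ all vanish on $G$, formula \eqref{themap} gives $y_{j}\circ\varphi = y_{j}^{p} + ty_{j}$ on $G$. This contradicts Lemma~\ref{eigen}.\end{proof}

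\medskip Suppose now that $Z$ is infinite. By Lemma~\ref{kernel}, its identity component $Z^{0}$ has dimension one, and $x$ is not identically zero on it. A connected affine algebraic group of dimension one over $k$ is isomorphic to $\Ga$ or $\mathbb{G}_{m}$ \cite[Theorem 10.9]{Bor}. As $Z^{0}$ is killed by $p$, it is $\Ga$. In terms of a coordinate $w$ on it, we can write
\[
x = \sum_{i \geq 0}a_{i}w^{p^{i}}, \qquad y_{1} = \sum_{i \geq 0}b_{i}w^{p^{i}},
\]
where $a_{i} \in k$ and $b_{i} \in L$, both sums are finite, and the $a_{i}$'s are not all zero.

\medskip The map $\varphi$ acts on $Z^{0}$ by an additive polynomial $g(w)$ over $k$, with $x(g(w)) = x(w)^{p}$. Comparing degrees shows that $g$ has degree $p$, and comparing orders of vanishing at $w = 0$ shows that $g$ vanishes there to order $p$. So $g$ is a nonzero multiple of $w^{p}$, and after rescaling $w$ we may assume $g(w) = w^{p}$. It follows that $a_{i}^{p} = a_{i}$ for all $i$.

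\medskip Put $\alpha = u_{1, 1}$ and $\beta = u_{n, 1}$, so that $\deg\beta \geq \deg\alpha \geq 2$ by Lemma~\ref{degrees}. On the coordinates $(x, y_{1})$, the map $\varphi$ acts by \eqref{planemap}. Therefore
\[
y_{1}(w^{p}) = y_{1}(w)^{p} + t\left(y_{1}(w) + \beta x(w) - \alpha x(w)^{p}\right).
\]
Comparing the coefficients of $w^{p^{i}}$, with $a_{-1} = b_{-1} = 0$, we obtain
\[
b_{i} = \frac{b_{i-1} - b_{i-1}^{p}}{t} - a_{i}\beta + a_{i-1}\alpha \qquad \text{for all } i \geq 0.
\]
In particular every $b_{i}$ lies in $k(t)$. Let $s$ be the least index with $a_{s} \neq 0$. Then $b_{i} = 0$ for $i < s$, and $b_{s} = -a_{s}\beta$. If $\deg b_{i-1} \geq \deg\beta$, then the first term on the right has degree $p\deg b_{i-1} - 1$, which is greater than $\deg\beta$ because $\deg\beta \geq 2$. The other two terms cannot cancel it, so $\deg b_{i} > \deg\beta$. By induction $b_{i} \neq 0$ for every $i \geq s$, which is impossible as $y_{1}$ is a polynomial in $w$. Hence $Z$ is finite.

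\medskip This argument applies to the same map $\varphi$ after $k$ is replaced by any algebraically closed extension. By Proposition~\ref{detect}, no weakly isotrivial subvariety meets $\A^{N}$.

\medskip For the fourth part, write $y_{0} = x$, and let $(y_{0}:\ldots:y_{N-1})$ be a $K$-point of the hyperplane at infinity. The point $(0:\ldots:0:1)$ is fixed. For any other point, let $j \leq N - 2$ be the index of the first nonzero coordinate. This index is unchanged by $\varphi$, and $\varphi$ acts on the ratio $w = y_{j+1}/y_{j}$ by
\[
w \mapsto w^{p} + \varepsilon, \qquad \text{where } \varepsilon = -t^{pn+1} \text{ if } j = 0, \text{ and } \varepsilon = t \text{ if } j > 0.
\]
In both cases $\deg\varepsilon$ is positive and prime to $p$. So for $w \in K$ the terms $w^{p}$ and $\varepsilon$ have different degrees, and $\deg(w^{p} + \varepsilon) \geq \deg\varepsilon$. From then on, each application of the map multiplies the degree by $p$. Thus the point is not preperiodic. Together with the third part, this shows that $\Preper(\varphi, K)$ is finite.\end{proof}

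\begin{rem}Let $D$ be the largest degree in $t$ of a coefficient of $\varphi$. Lemma~\ref{degrees} gives $p^{n} \leq D \leq 2np^{n}$, so $\varphi$ has at least $D/(2\log_{p}D)$ rational periodic points. Any upper bound in terms of the height of the map must therefore be at least nearly linear.\end{rem}

\section{The Position of the Periodic Points}\label{position}

\noindent It remains to show that $P$ does not lie on a hypersurface of low degree. Since $U$ is additive, $P$ is a subgroup of $\A^{N}(K)$ isomorphic to $\F_{p^{n}}$. The following elementary fact lets us consider only additive equations.

\begin{lem}\label{monomials}Let $P$ be an $\F_{p}$-vector space of dimension $n$, and let $\ell_{1}, \ldots, \ell_{s}$ be additive functions from $P$ to $\overline{K}$ that are linearly independent over $\overline{K}$. Then the functions $\ell_{1}^{a_{1}}\ldots\ell_{s}^{a_{s}}$ with $0 \leq a_{i} < p$ are linearly independent over $\overline{K}$.\end{lem}

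\begin{proof}The additive functions form a $\overline{K}$-vector space of dimension $n$, so by completing to a basis we may assume $s = n$. The $\ell_{i}$'s then separate points, and so they generate the algebra of all functions on the finite set $P$. Each $\ell_{i}^{p}$ is additive, hence a linear combination of $\ell_{1}, \ldots, \ell_{n}$. By induction on the total degree, the $p^{n}$ monomials with exponents less than $p$ span this algebra. Its dimension is $p^{n}$, so they form a basis.\end{proof}

\medskip We can now prove the last part of Theorem~\ref{main}, in a slightly stronger form:

\begin{prop}\label{position2}Let $P$ be as in Theorem~\ref{main2}, and let $m = \lfloor n/N\rfloor$. No nonzero polynomial over $\overline{K}$ of degree less than $p^{m}$ in each variable vanishes on $P$.\end{prop}

\begin{proof}Write each exponent in base $p$. By Lemma~\ref{monomials}, it is then enough to show that the $Nm$ additive functions $x^{p^{b}}$ and $y_{j}^{p^{b}}$, for $0 \leq b < m$, are linearly independent on $P$. Since $\varphi^{b}$ is additive of degree $p^{b}$, their span contains the $Nm$ functions $x\circ\varphi^{b}$ and $y_{j}\circ\varphi^{b}$, for $0 \leq b < m$. We will show that these are independent.

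\medskip Identify $P$ with $\F_{p^{n}}$ by the coordinate $x$. The functions $x^{p^{a}}$ with $0 \leq a < n$ are independent, because a nonzero polynomial of degree at most $p^{n-1}$ cannot have $p^{n}$ roots. By Theorem~\ref{main2}, on $P$ we have
\[
x\circ\varphi^{b} = x^{p^{b}}, \qquad y_{j}\circ\varphi^{b} = \sum_{i=1}^{n-1}u_{i, j}x^{p^{i+b}},
\]
where $i + b$ may be reduced modulo $n$. Let $m \leq a < Nm$ and $0 \leq b < m$, so that $1 \leq a - b \leq n - 1$. The coefficient of $x^{p^{a}}$ is then $0$ in $x\circ\varphi^{b}$, and is $u_{a-b, j}$ in $y_{j}\circ\varphi^{b}$. It therefore suffices to show that the square matrix $(u_{a-b, j})$ of size $(N-1)m$, with rows indexed by $a$ and columns by the pairs $(j, b)$, is nonsingular.

\medskip By Lemma~\ref{degrees}, its entries have degrees
\[
\deg u_{a-b, j} = c + \lambda_{a}\mu_{j, b}, \qquad \text{where } \lambda_{a} = p^{a-1} \text{ and } \mu_{j, b} = (e_{j} - c)p^{-b}.
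\]
The $\lambda_{a}$'s are distinct. The numbers $e_{j} - c$ are positive and distinct, and the largest is less than twice the smallest, because $N - 2 < pn - c$. So no two of them differ by a power of $p$, and the $\mu_{j, b}$'s are distinct as well.

\medskip Now expand the determinant as a sum over the bijections from rows to columns. If $\lambda < \lambda'$ and $\mu < \mu'$, then $\lambda\mu + \lambda'\mu' > \lambda\mu' + \lambda'\mu$. Hence the bijection that matches the $\lambda$'s with the $\mu$'s in increasing order gives a term of strictly larger degree than every other term, and the determinant is nonzero.\end{proof}

\medskip This completes the proof of Theorem~\ref{main}. To deduce the corollaries, we use the fact that additive maps can be added as well as composed.

\begin{proof}[Proof of Corollary~\ref{false}]Let $d = p^{r}$, let $\varphi$ be the map \eqref{themap}, and define $\psi = \varphi^{r} - \id$ on $\A^{N}$. This is a regular additive map of degree $d$ with coefficients in $\F_{p}[t]$, and it has the same leading matrix as $\varphi^{r}$. So it has good reduction away from the poles of $t$, and it agrees with $\varphi^{r}$ on the hyperplane at infinity, where it has exactly one $K$-rational preperiodic point. Its Jacobian matrix is triangular, with diagonal entries $-1, t^{r} - 1, \ldots, t^{r} - 1$, so it is separable.

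\medskip We claim that $Z(\psi, L) = Z(\varphi, L)$ for every finite extension $L$ of $K$. The right-hand side is a finite group preserved by $\varphi$, hence also by $\psi$, so all of its points are preperiodic for $\psi$. Conversely, let $z \in Z(\psi, L)$, and let $H$ be the space given by Lemma~\ref{group} for $\psi$. Each $\varphi^{ri}(z) = (\psi + \id)^{i}(z)$ is an $\F_{p}$-linear combination of points of the $\psi$-orbit of $z$, and so lies in $H$. Thus the orbit of $z$ under $\varphi^{r}$, and hence under $\varphi$, has bounded height. This proves the claim, which also holds after any extension of the constant field.

\medskip It follows that $\Preper(\psi, K)$ is finite and contains $P$, and by Proposition~\ref{detect} no weakly isotrivial subvariety for $\psi$ meets $\A^{N}$. So each of (A) and (B) requires $C \geq p^{n}$, and by Proposition~\ref{position2}, (C) requires $C \geq p^{\lfloor n/N\rfloor}$. But $n$ is arbitrary.\end{proof}

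\begin{proof}[Proof of Corollary~\ref{tails}]Take $\psi = \varphi - \id$, which we have just seen is separable and has finitely many $K$-rational preperiodic points. Since $n$ is a power of $p$, we have $\psi^{n} = \varphi^{n} - \id$. This maps all of $P$ to the origin, which is therefore the only fixed point of $\psi$ in $P$. On the first coordinate, $\psi$ acts by $x \mapsto x^{p} - x$, so $\psi^{n-1}$ maps at most $p^{n-1}$ points of $P$ to the origin. Each of the remaining points needs exactly $n$ steps.\end{proof}

\medskip In all of our examples, the periodic points are lifted from a constant quotient of the affine system, namely its first coordinate, even though the affine system has no constant subsystem. This suggests that in characteristic $p$ one should exclude constant quotients of periodic subvarieties, in addition to constant subvarieties. Does uniform boundedness hold under this stronger hypothesis? And can any of (A), (B), and (C) fail when $d$ is not a power of $p$?

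\begin{thebibliography}{99}

\bibitem{And} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{Bak} M.~Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem{Ben05} R.~L. Benedetto, \emph{Heights and preperiodic points of polynomials over function fields}, Int. Math. Res. Not. (2005), no.~62, 3855--3866.

\bibitem{Ben07} R.~L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem{Bor} A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Difference fields and descent in algebraic dynamics. I}, J. Inst. Math. Jussieu \textbf{7} (2008), 653--686.

\bibitem{DP} J.~R. Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

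\bibitem{GG} Z.~Gao and K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.

\bibitem{GV} T.~Gauthier and G.~Vigny, \emph{The geometric dynamical Northcott and Bogomolov properties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{58} (2025), 231--273.

\bibitem{JX} Z.~Ji and J.~Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.

\bibitem{Loo} N.~Looper, \emph{The uniform boundedness and dynamical Lang conjectures for polynomials}, preprint, 2021.

\bibitem{LY} N.~Looper and J.~W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem{MS} P.~Morton and J.~H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no.~2, 97--110.

\bibitem{PR} M.~A. Papanikolas and N.~Ramachandran, \emph{A Weil--Barsotti formula for Drinfeld modules}, J. Number Theory \textbf{98} (2003), 407--431.

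\end{thebibliography}

\end{document}
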